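\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exponentially long cycles in the relevant components of critical Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct relevant components of critical $K=2$ Kauffman networks that have a bounded number of nodes with two inputs, all of them canalyzing. We prove that for a nonvanishing fraction of all choices of the path lengths, such a component with $n$ nodes has a mean cycle length of at least $2^{(1-\epsilon)n}$. We then prove that these components occur with nonvanishing probability in large Kauffman networks. Hence the mean cycle length of a network with $N$ nodes is exponential in $N^{1/3}$ with probability bounded away from zero, and no larger order is possible. On this scale, every combination of cycle number and mean cycle length that is allowed by counting states occurs.
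\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Random Boolean networks were proposed by Kauffman \cite{Ka} as models of gene regulation. In the critical $K=2$ model, each of $N$ binary nodes chooses two inputs independently and uniformly among all nodes, and one of the 16 Boolean functions with equal probability. The nodes are updated in parallel, and every trajectory ends on a cycle. For a given network, we write $C$ for the number of cycles, $\bar P$ for the arithmetic mean of their lengths, and $P_{\max}$ for the largest length. Contrary to early expectations, the ensemble average of $C$ grows faster than any power of $N$ \cite{ST}.

The cycles are determined by the \emph{relevant nodes} \cite{BP}, whose number $m$ is of the order of $N^{1/3}$ \cite{SK,KMD}. Only a finite number of them have two relevant inputs, so that the relevant components are simple loops or consist of finitely many long paths \cite{KMD,KD2}. Kaufman and Drossel \cite{KD} analyzed the components with one two-input node. With a canalyzing function at this node, they found cycle lengths that are at most quadratic in the size. For a loop with an additional link and a reversible function, their simulations indicated an exponential increase of $\bar P$, averaged over the position of the link. The periods of this component are governed by the orders of trinomials over the field with two elements, and we know of no proof of the exponential increase.

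Later analytical work on cycle lengths has relied on simple loops. Greil and Bassler \cite{GB} approximated the period by the least common multiple of the component sizes. For $K=1$, where all components are loops, Bavisetty \emph{et al.}\ \cite{Bav} recently showed that $\bar P$ and $P_{\max}$ are $\exp[(1/8+o(1))\ln^2N]$ with probability tending to one, and they suggested that similar methods may apply to $K=2$. Loops alone never give periods above $\exp[(1+o(1))\sqrt{m\ln m}]$. To our knowledge, it has not been shown that a $K=2$ network has a cycle of length $\exp(N^\gamma)$ with nonvanishing probability, for any $\gamma>0$.

Much longer cycles are known in designed networks. Enciso and Just \cite{EJ,JE} obtained lengths $c^n$, for any $c<2$, in networks of $n$ nodes with monotone functions. They stored a counter on circular tapes and coded its digits by mutually incomparable words; see also \cite{JM}. A serial counter with two coprime return times appears in \cite{Univ}. We borrow these ideas. However, such designs need paths whose lengths match exactly, whereas the paths in a relevant component have unrelated lengths of the order of $N^{1/3}$. We remove this obstacle by sending all signals through the \emph{same} paths, in different orders. Only congruence and coprimality conditions remain, and these hold with nonvanishing probability.

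Our first result concerns a single component. By its \emph{wiring diagram} we mean the component with the path lengths left open (Sec.~\ref{sec:links}).

\medskip\noindent\textbf{Result 1.} \emph{For every $\epsilon>0$ there are a connected wiring diagram, whose two-input functions are all canalyzing, and a constant $c_1>0$ with the following property. For all $a,b\ge0$ with $a+b\le1$ and all large $n$, a fraction at least $c_1$ of the networks with this diagram and $n$ nodes satisfy}
\begin{equation}
|\log_2C-an|\le\epsilon n,\qquad |\log_2\bar P-bn|\le\epsilon n,\qquad |\log_2P_{\max}-bn|\le\epsilon n .
\label{eq:R1}
\end{equation}

For $b=1$, the average of $\bar P$ over all path lengths is thus at least $c_12^{(1-\epsilon)n}$. This is the kind of growth that was seen numerically in \cite{KD}, now proved, with an almost optimal rate, and without reversible functions. The second result concerns the whole network.

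\medskip\noindent\textbf{Result 2.} \emph{In the critical $K=2$ model, $C\bar P\le2^m$ always holds, and $m/N^{1/3}$ is bounded in probability. Conversely, let $a,b\ge0$ and $c>0$ satisfy $a+b\le c$, and let $\epsilon>0$. Then the probability that}
\begin{equation}
\Big|\frac{m}{N^{1/3}}-c\Big|,\quad \Big|\frac{\log_2C}{N^{1/3}}-a\Big|,\quad \Big|\frac{\log_2\bar P}{N^{1/3}}-b\Big|,\quad \Big|\frac{\log_2P_{\max}}{N^{1/3}}-b\Big|
\label{eq:R2}
\end{equation}
\emph{are all at most $\epsilon$ stays bounded away from zero as $N\to\infty$.}
\medskip

The first sentence of Result 2 is known in substance \cite{SK,KMD}; the converse is new. In particular, $\bar P\ge2^{(1-\epsilon)m}$ and $m\ge N^{1/3}$ hold together with nonvanishing probability.

We proceed as follows. Section~\ref{sec:links} describes networks with long links by delay equations. In Sec.~\ref{sec:counter}, we study two coupled loops that carry symbols from larger alphabets. In Sec.~\ref{sec:many}, we realize this system as a Boolean network and obtain Result 1. Section~\ref{sec:kauffman} contains the proof of Result 2, and Sec.~\ref{sec:concl} discusses the scope of our findings.

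\section{Networks with long links}
\label{sec:links}

A wiring diagram is a finite directed multigraph with two kinds of vertices. A \emph{gate} has two ordered inputs and one output. It computes the AND or the OR of its inputs, each of which may be negated first; these are the eight canalyzing functions that depend on both inputs. A \emph{fork} has one input, which it copies, and two outputs. A diagram with $\mu$ gates has $\mu$ forks and $3\mu$ edges. We obtain a Boolean network by choosing a length $\ell_e\ge1$ for each edge $e$ and inserting $\ell_e-1$ copying nodes into it. The network has $n=\sum_e\ell_e-\mu$ nodes. For given $n$, there are $O(n^{3\mu-1})$ choices of the lengths.

We specify diagrams by Boolean delay equations \cite{GM}. Each variable is set equal to a formula in delayed values of the variables. Every occurrence of a variable on a right-hand side is called a \emph{tap}. We build each formula as a binary tree of gates, whose top gate gives the variable, and we distribute each variable to its taps through a binary tree of forks. The delay of a tap is the length of the path that runs from the top gate of the tapped variable, through the tap, to the top gate of the formula. The edge that enters the gate at the tap, called the \emph{tap edge}, lies on no other such path. We shall use two properties.
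\begin{enumerate}
\item Once the lengths of the edges other than tap edges are fixed, each delay equals the length of its own tap edge plus a constant. The delays can therefore be varied independently.
\item By a \emph{solution} we mean a solution for all $t\in\mathbb Z$. In a finite deterministic system, a trajectory with an infinite past lies on a cycle. Hence solutions are periodic, and they correspond one to one to the states on cycles. Cycles correspond to solutions up to time shifts.
\end{enumerate}

Our first building block is a clock. For an integer $p\ge2$, consider
\begin{equation}
g(t)=g(t-D)\wedge g(t-D')\wedge\bigwedge_{j=1}^{p-1}\neg g(t-D_j),\qquad \gcd(D,D')=p,\quad D_j\equiv j \pmod p .
\label{eq:clock}
\end{equation}
A solution satisfies $g(t)\le g(t-D)$ for all $t$. Since $g$ is periodic, equality must hold. The same is true for $D'$, and so $g$ has the period $p$. The negated taps then allow at most one 1 per period. Consequently, there are exactly $p+1$ solutions. Either the clock is \emph{at rest}, $g=0$, or it is \emph{running}, with $g=1$ on a single residue class modulo $p$.

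For a nonempty set $J$ of residues modulo $p$, we define the \emph{mask}
\begin{equation}
\chi_J(t)=\bigvee_{j\in J}g(t-E_j),\qquad E_j\equiv j\pmod p .
\label{eq:mask}
\end{equation}
This is an abbreviation: each occurrence of a mask has its own gates and its own delays $E_j$. All masks vanish when the clock is at rest. When it runs with its pulses at $t\equiv0$, the mask $\chi_J$ is the indicator function of $t\bmod p\in J$.

\section{Two loops with a common node}
\label{sec:counter}

Next, we consider two loops of lengths $A$ and $B$ that carry symbols $\alpha$ and $\beta$ and meet at one node,
\begin{equation}
\big(\alpha(\tau),\beta(\tau)\big)=\Phi\big(\alpha(\tau-A),\beta(\tau-B)\big).
\label{eq:two}
\end{equation}
The rule $\Phi$ will be undefined for some arguments, which a solution has to avoid. We assume that
\begin{equation}
\gcd(A,B)=1,\qquad A\text{ is odd},\qquad h:=\lceil\log_2B\rceil\le A .
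\label{eq:AB}
\end{equation}

Fix an integer $q>2$. The symbol $\alpha=(y,r,d)$ consists of a bit $y$, a radix $r\in\{2,q\}$, and a digit $0\le d<r$. It takes $2(q+2)$ values. The symbol $\beta=(y',\gamma,\varphi)$ consists of three bits, of which $\gamma$ is the carry and $\varphi$ is a flag. The rule $\Phi$ has three steps.
\begin{enumerate}
\item If $y=y'$, replace $(\gamma,\varphi)$ by $(1,\gamma)$.
\item If now $\varphi=1$, $r=q$ and $d\ne0$, then $\Phi$ is undefined.
\item Otherwise, the new symbols are $(y,r,(d+\gamma)\bmod r)$ and $(y,\gamma',\varphi)$, where $\gamma'=1$ if and only if $d+\gamma=r$.
\end{enumerate}

We call the time $\tau=iA+jB$ \emph{cell $j$ in round $i$}. The pair $(i,j)$ receives $\alpha$ from $(i-1,j)$ and $\beta$ from $(i,j-1)$. The pairs $(i,j+A)$ and $(i+B,j)$ denote the same time. Any $A$ consecutive cells, taken in all rounds, represent every time exactly once.

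In a solution, $y$ and $r$ do not depend on the round, and they have the period $A$ in $j$. We call cell $j$ a \emph{start} if $y(j)=y(j-1)$. Since $A$ is odd, $y$ cannot alternate everywhere, and starts exist. They divide the cells into \emph{segments}, each beginning with a start.

Read with the least significant digit first, a segment holds a number $V$ modulo the product $T$ of its radices. In each round, step 1 supplies a carry 1 at the start, and $V$ increases by 1. If $V=T-1$ before the round, the segment \emph{overflows}. Its outgoing carry then becomes the flag of the next segment. Step 2 therefore imposes exactly one constraint:
\begin{quote}
$(*)$ If a segment overflows in round $i$, then all digits of radix $q$ in the next segment are 0 before round $i$.
\end{quote}

\subsection{Case 1: One start per period}

Let $y(j)=j\bmod2$ for $0\le j<A$, so that the starts are the multiples of $A$. Give the radix 2 to the first $h$ cells and the radix $q$ to the others. Then $T=2^hq^{A-h}$. Let the segment $0\le j<A$ hold the value $(i-1)\bmod T$ before round $i$. It overflows in the rounds $i\equiv0\pmod T$. The next segment in round $i$ is the same segment in round $i+B$, and it holds the value $B-1<2^h$. Its digits of radix $q$ vanish, so $(*)$ is satisfied and we have a solution.

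A period of this solution must preserve the starts and is therefore a multiple of $A$. It follows that the least period is $AT\ge q^{A-h}$.

\subsection{Case 2: Any number of starts}

We now bound the number of all solutions up to time shifts. There are at most $4^A$ choices for the functions $y$ and $r$. Fix them, and consider consecutive segments that together contain $A$ cells. After a shift by a multiple of $A$, the first of these segments holds the value 0 before round 0. Its values in all rounds are then known.

Suppose that the values of one segment are known, and let $i\ge0$ be the first round in which it overflows. By $(*)$, only the binary digits of the next segment can be nonzero before round $i$. If that segment has $l$ cells, there are at most $2^l$ possibilities, and each of them fixes its values in all rounds. Proceeding from segment to segment, we find at most $2^A$ possibilities for the digits. The digits, together with $y$ and $r$, determine $\beta$.

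To summarize, Eq.~(\ref{eq:two}) has at most $8^A$ solutions up to time shifts, and one of them has a least period of at least $q^{A-h}$. The bound $8^A$ does not depend on $q$.

\section{Loops with many additional links}
\label{sec:many}

We now realize Eq.~(\ref{eq:two}) by a wiring diagram. The diagram will depend only on an even integer $s\ge6$. We set $q=\frac12\binom{s}{s/2}-2$, so that $\log_2q=s-O(\log s)$.

\subsection{A monotone rule}

Code the symbols $\alpha$ and $\beta$ injectively by words $u,v\in\{0,1\}^s$ with exactly $s/2$ ones. We define a map $F$ from $\{0,1\}^{2s}$ to itself as follows.
\begin{enumerate}
\item If $u$ or $v$ has fewer than $s/2$ ones, $F(u,v)$ is all 0.
\item If both have exactly $s/2$ ones, $F(u,v)$ is the code of $\Phi(\alpha,\beta)$. If one of them is not a code word, or if $\Phi(\alpha,\beta)$ is undefined, it is all 0.
\item In the remaining cases, $F(u,v)$ is all 1.
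\end{enumerate}
If $F(u,v)$ is not all 0, then every strictly larger argument falls under item 3. Hence $F$ is monotone. Consider a solution of
\begin{equation}
\big(u(\tau),v(\tau)\big)=F\big(u(\tau-A),v(\tau-B)\big).
\label{eq:F}
\end{equation}
If it is all 0 at time $\tau$, then it is all 0 at $\tau+A$ and $\tau+B$. Since $\gcd(A,B)=1$, it is then all 0 at all sufficiently late times, and by periodicity at all times. If it is never all 0, the same argument applies to the value all 1. If neither value occurs, all words are code words and obey $\Phi$. Thus the solutions of Eq.~(\ref{eq:F}) are the coded solutions of Eq.~(\ref{eq:two}) and two constant solutions.

\subsection{Paths of equal length}

The map $F$ is monotone and fixes the words all 0 and all 1. Each of its components is therefore a nonempty OR of nonempty ANDs of the inputs. This gives a circuit, whose elements we number as follows. The inputs, first $u$ and then $v$, are $1,\dots,2s$. The AND elements are $2s+1,\dots,G$. The outputs, which are OR elements, are $G+1,\dots,G+2s$. We label the connections of the circuit by $\omega=0,\dots,k-1$, where $k\ge2$.

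We lay out the circuit in the lattice $\mathbb Z^k$, whose directions we also label by $\omega$, modulo $k$. Element $j$ is placed at the diagonal point $(j,\dots,j)$. If connection $\omega$ leads from $j$ to $j'>j$, we draw it as a path with $j'-j$ unit steps in direction $\omega+1$, then $j'-j$ steps in direction $\omega+2$, and so on cyclically. The last $j'-j$ steps have direction $\omega$.

At an interior point $\xi$ of this path, the coordinates $\xi_{\omega+1},\xi_{\omega+2},\dots,\xi_\omega$ are nonincreasing and not all equal. Hence $\xi$ is not diagonal, and $\omega$ is the only index $i$ with $\xi_i<\xi_{i+1}$. Different paths therefore meet only at their end points.

Let $I_\wedge$ be the set of connections that end at AND elements, and let $I_\vee$ be the set of the others. An interior point is entered by a single step. An AND element is entered only in directions from $I_\wedge$, an output only in directions from $I_\vee$, and an input is not entered at all.

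Choose a multiple $R$ of $s$ with $R>G+2s$, and put
\begin{equation}
p=R^k,\qquad Q=p/s\ge s,\qquad \rho(\xi)=\sum_{\omega=0}^{k-1}\xi_\omega R^\omega,\qquad \sigma=\rho(1,\dots,1).
\end{equation}
The points of the layout have distinct residues $\rho(\xi)$ modulo $p$, and $\sigma\equiv1\pmod s$. Let $J_\omega$ be the set of residues of the points that are entered in direction $\omega$, and let $J_\wedge$ be the union of the $J_\omega$ with $\omega\in I_\wedge$. We also need
\begin{equation}
J_u=\{\nu\sigma:1\le\nu\le s\},\qquad J_v=\{\nu\sigma:s<\nu\le2s\},\qquad J_z=\{(G+\nu)\sigma:1\le\nu\le s\},
\end{equation}
and the complement $\bar J_z$ of $J_z$. The set $J_z$ has exactly one element in each residue class modulo $s$.

Our diagram is given by the clock (\ref{eq:clock}) and the three equations
\begin{align}
x(t)={}&\Big[\chi_{J_\wedge}(t)\vee\bigvee_{\omega\in I_\vee}\big(\chi_{J_\omega}(t)\wedge x(t-L_\omega)\big)\vee\big(\chi_{J_u}(t)\wedge z(t-L_u)\big)\vee\big(\chi_{J_v}(t)\wedge x(t-L_v)\big)\Big]\nonumber\\
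&\wedge\bigwedge_{\omega\in I_\wedge}\big(\neg\chi_{J_\omega}(t)\vee x(t-L_\omega)\big),\label{eq:x}\\
z(t)={}&\big(\chi_{J_z}(t)\wedge x(t-L_x)\big)\vee\big(\chi_{\bar J_z}(t)\wedge z(t-L_z)\big),\label{eq:z}\\
w(t)={}&w(t-L_w)\wedge\big[\chi_{\{0\}}(t)\vee\neg\chi_{\{0\}}(t)\vee x(t-L_*)\big].\label{eq:w}
\end{align}
The variable $x$ evaluates the circuit, and $z$ stores the words $u$. The variable $w$ serves to adjust the number of cycles. Every vertex of the diagram has a directed path to the top gate of $w$.

Besides the conditions in Eqs.~(\ref{eq:clock}) and (\ref{eq:mask}), we require
\begin{equation}
L_\omega\equiv R^\omega,\quad L_v\equiv-G\sigma,\quad L_x\equiv0,\quad L_z\equiv s,\quad L_u\equiv s-G\sigma\pmod p .
\label{eq:cong}
\end{equation}
Then $S=\sum_\omega L_\omega\equiv\sigma$, and the equations
\begin{equation}
pA=GS+L_x+(Q-1)L_z+L_u,\qquad pB=GS+L_v
\label{eq:defAB}
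\end{equation}
define positive integers $A$ and $B$. We call the lengths \emph{admissible} if all these conditions and (\ref{eq:AB}) hold. For admissible lengths, we first determine the solutions $(g,x,z)$.

\subsection{Case 1: Clock at rest}

All masks vanish, and Eqs.~(\ref{eq:x}) and (\ref{eq:z}) give $x=z=0$. This is a single fixed point.

\subsection{Case 2: Running clock}

Shift the time so that the pulses occur at $t\equiv0\pmod p$. If the residue of $t$ belongs to no point of the layout, then $x(t)=0$. Otherwise $t$ has a unique representation
$$t=p\tau+\sum_\omega\xi_\omega L_\omega$$
with $\xi$ in the layout. If $\xi$ is entered in direction $\omega$, then $t-L_\omega$ represents the preceding lattice point, \emph{with the same $\tau$}. Equation (\ref{eq:x}) thus copies the preceding value at an interior point, and it takes the AND or the OR of the incoming values at an AND element or an output. For the inputs $X_\nu(\tau)=x(p\tau+\nu S)$ and the outputs $Y_\nu(\tau)=x(p\tau+(G+\nu)S)$, with $1\le\nu\le2s$, we obtain
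$$Y(\tau)=F\big(X(\tau)\big).$$

It remains to determine the inputs. For $\nu>s$, Eqs.~(\ref{eq:x}) and (\ref{eq:defAB}) give
$$X_\nu(\tau)=x(p\tau+\nu S-L_v)=Y_\nu(\tau-B).$$
For $\nu\le s$, put $t_0=p(\tau-A)+(G+\nu)S+L_x$. Its residue lies in $J_z$, so $z(t_0)=Y_\nu(\tau-A)$. The residues of the times $t_0+jL_z$ with $1\le j\le Q-1$ are the other members of the same class modulo $s$. They lie in $\bar J_z$, and $z$ repeats its value at these times. Therefore
$$X_\nu(\tau)=z(p\tau+\nu S-L_u)=z\big(t_0+(Q-1)L_z\big)=Y_\nu(\tau-A).$$
Hence $Y=(u,v)$ solves Eq.~(\ref{eq:F}).

As $\tau$, $\nu\le s$ and $0\le j<Q$ vary, $t_0+jL_z$ runs through every integer exactly once. The relations above therefore express each value of $x$ and $z$ through $Y$. Conversely, they turn each solution of Eq.~(\ref{eq:F}) into a solution of Eqs.~(\ref{eq:x}) and (\ref{eq:z}). A shift of $\tau$ by 1 is a shift of $t$ by $p$. We conclude that the cycles with a running clock correspond one to one to the cycles of Eq.~(\ref{eq:F}), and that they are $p$ times as long.

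\subsection{General considerations}
\label{sec:general}

By the two cases and Sec.~\ref{sec:counter}, the system $(g,x,z)$ has at most $8^A+3$ cycles, one of which has a length of at least $q^{A-h}$. It has at most $1+p2^{s(A+B)}$ solutions, because a solution of Eq.~(\ref{eq:F}) is fixed by $A$ consecutive words $u$ and $B$ consecutive words $v$.

On every solution, the two masks in Eq.~(\ref{eq:w}) are equal, and the bracket is 1. Thus $w$ behaves as an independent simple loop of length $L_w$, with $2^{L_w}$ solutions. Since $C\bar P$ is the total number of solutions, the complete network satisfies
\begin{equation}
\frac{2^{L_w}}{L_w}\le C\le(8^A+3)\,2^{L_w},\qquad
\frac{q^{A-h}}{8^A+3}\le\bar P\le P_{\max}\le L_w\big(1+p2^{s(A+B)}\big).
\label{eq:bounds}
\end{equation}

We now choose the lengths. Let $0<\eta<1/(7\mu)$. To every edge $e$ except the tap edge of $L_*$, we give a length with
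\begin{equation}
\lambda_en+\eta n<\ell_e\le\lambda_en+2\eta n .
\label{eq:box}
\end{equation}
Here $\lambda_e=(1-7\mu\eta)a$ for the tap edge of $L_w$, $\lambda_e=(1-7\mu\eta)b$ for the tap edge of $L_z$, and $\lambda_e=0$ otherwise. These lengths add up to less than $n$. The delay $L_*$ is subject to no condition, and we use its tap edge to make the number of nodes exactly $n$.

Let $O_s$ denote bounds whose constants depend only on $s$. All delays other than $L_w$, $L_z$ and $L_*$ are $O_s(\eta n)$. Hence
\begin{equation}
L_w=an+O_s(\eta n),\qquad sA=(1-1/Q)\,bn+O_s(\eta n),\qquad B=O_s(\eta n).
\end{equation}
Moreover, $A\ge\eta n/p$, so that $h\le A$ for large $n$. Inserting this into (\ref{eq:bounds}), we find that each of the three differences in (\ref{eq:R1}) is at most
$$O\Big(\frac{n\log s}{s}\Big)+O_s(\eta n)+O_s(\log n).$$
We choose $s$ large and then $\eta$ small. Then (\ref{eq:R1}) holds for all admissible lengths in the range (\ref{eq:box}), provided that $n$ is large.

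Finally, we count these lengths. Fix the edges that are not tap edges. The delays other than $L_*$ then vary independently through intervals of $\eta n+O(1)$ integers, and each congruence condition retains a fraction $1/p+o(1)$ of an interval. Fix all of these delays except $D$, $D'$, $L_u$ and $L_v$. Subject to the congruences, the pairs $(D/p,D'/p)$ and $(A,B)$ then vary independently through rectangles of integer points, with sides $l+O(1)$, where $l=\eta n/p$. Their coordinates are positive and $O(n)$. With the M\"obius function $\mu_{\rm M}$, the number of coprime pairs with an odd first entry in such a rectangle is
$$\sum_{\substack{d\text{ odd}\\ d\le O(n)}}\mu_{\rm M}(d)\Big(\frac l{2d}+O(1)\Big)\Big(\frac ld+O(1)\Big)=\frac{4}{\pi^2}\,l^2+O(n\log n).$$
Thus the number of admissible choices is at least a positive constant times $n^{3\mu-1}$, uniformly in $a$ and $b$. This proves Result 1.

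\section{Critical Kauffman networks}
\label{sec:kauffman}

We use the usual decimation. A node is \emph{frozen} if its function becomes constant when the values of the nodes already known to be frozen are inserted. Its two arguments are treated as independent variables, and the procedure begins with the constant functions. The \emph{reduced network} consists of the remaining $M$ nodes and the links on which their functions still depend. A node is relevant if it lies on a directed loop of the reduced network or has a directed path to one.

On a cycle, the frozen nodes are constant, and the other irrelevant nodes are determined by the past of the relevant ones. The network therefore has the same cycle lengths as its relevant part, and $C\bar P\le2^m$.

\subsection{The nonfrozen nodes}

The process below is that of Kaufman, Mihaljev and Drossel \cite{KMD}; see also \cite{SS}. We derive the statements that we need, since they must hold without a diffusion approximation.

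We process the frozen nodes one at a time in a fixed manner, inserting the value of each into all functions. We record only which nodes become frozen, and with which values. Suppose that the values of any $N-i$ given nodes are inserted, and put $\lambda=i/N$. A random node then has a nonconstant function with probability
\begin{equation}
\psi(\lambda)=\frac{14}{16}\lambda^2+\frac12\cdot2\lambda(1-\lambda)=\lambda-\frac{\lambda^2}8,
\end{equation}
whatever the inserted values are. A given record is an intersection of events, each of which concerns the inputs and the function of a single node. For a node that is not yet frozen, the event is just that its function is still nonconstant. Given the record, these nodes are therefore independent, and each is conditioned only on that event. This has two consequences.

First, given the set of the $M$ nonfrozen nodes, the nodes of the reduced network are independent. Ten of the 16 functions depend on both arguments. Each node thus has two inputs with probability
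\begin{equation}
\theta=\frac{10\lambda^2/16}{\psi(\lambda)}=\frac{5\lambda}{8-\lambda},\qquad \lambda=\frac MN,
\label{eq:theta}
\end{equation}
and its function is then uniform among these ten. Otherwise it copies or negates one input. All inputs are independent and uniform among the $M$ nodes. Note that $5\lambda/8\le\theta\le\lambda$.

Second, let $U(i)$ be the number of nodes not yet frozen when $i$ nodes are unprocessed. In the next step, each of them remains unfrozen independently with probability $\psi((i-1)/N)/\psi(i/N)$. The process stops when $U(i)=i$. We may therefore take independent uniform variables $\zeta_1,\dots,\zeta_N$ on $[0,1]$ and write, in distribution,
\begin{equation}
U(i)=\#\{j:\zeta_j\le\psi(i/N)\},\qquad M=\max\{i\le N:U(i)\ge i\}.
\end{equation}

The ratio $[U(i)-N\psi(i/N)]/[1-\psi(i/N)]$ is a martingale in $i$, with mean 0 and variance at most $8i$. If $U(i)\ge i$, it is at least $i^2/(8N)$. By Doob's inequality, this happens for some $i$ in $[I,2I]$ with probability at most $1024N^2/I^3$. Summing over $I=2^j\kappa N^{2/3}$, $j\ge0$, gives
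\begin{equation}
\Pr(M\ge\kappa N^{2/3})\le1200/\kappa^3 .
\label{eq:tail}
\end{equation}

For fixed $\kappa$, the points $\zeta_j$ below $\psi(\kappa N^{-1/3})$ can be coupled to a Poisson process of rate $N$, with an error probability that tends to 0. By Donsker's theorem, the process
$$N^{-1/3}\big[U(\lfloor tN^{2/3}\rfloor)-tN^{2/3}\big],\qquad 0\le t\le\kappa,$$
converges in distribution to $W(t)-t^2/8$, where $W$ is a Brownian motion.

For $\delta>0$, consider the event that $W(\delta)>\delta^2/8$ and that $W(t)<t^2/8$ for all $t\ge2\delta$. It has a positive probability. Indeed, $\sup_t[W(t)-t^2/8]$ is almost surely finite, so by the Markov property it suffices that $W(\delta)>\delta^2/8$ and that $W(2\delta)$ is very negative. Restricted to $[0,\kappa]$, the event is open in the uniform norm. Taking $\kappa$ large in (\ref{eq:tail}), we obtain
\begin{equation}
\liminf_{N\to\infty}\Pr\big(\delta N^{2/3}\le M\le2\delta N^{2/3}\big)>0\qquad\text{for every }\delta>0 .
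\label{eq:window}
\end{equation}

\subsection{The relevant nodes}

A relevant node lies on a loop, or it is the first node of a path that enters a loop at a node with two inputs. Suppose that the loop and the path together have $j$ nodes. There are at most $M^je^{-j(j-1)/2M}$ ordered lists of $j$ distinct nodes, and at most $j$ ways to divide a list into path and loop. A node has a prescribed input with probability at most $(1+\theta)/M$, and two prescribed distinct inputs with probability $2\theta/M^2$. Given $M$, the expectation of $m$ therefore satisfies
\begin{equation}
\langle m\rangle\le\sum_{j\ge1}(1+2\theta j)\,e^{\theta j-j(j-1)/2M}\le c_0(\kappa)\sqrt M\qquad\text{if }M\le\kappa N^{2/3},
\label{eq:mean}
\end{equation}
because $\theta\sqrt M\le\kappa^{3/2}$. Together with (\ref{eq:tail}) and Markov's inequality, this shows that $m/N^{1/3}$ is bounded in probability.

\subsection{Occurrence of the component}

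Let $a,b,c$ be as in Result 2, let $0<\epsilon<1/2$, and put $n_0=cN^{1/3}$. We condition on the set of nonfrozen nodes, with $M$ in the range (\ref{eq:window}), and we fix one of these nodes as the root. The constant $\delta$ will be chosen below.

Take any of the admissible networks $\mathcal H$ of Sec.~\ref{sec:general}, for the exponents $a/c$ and $b/c$ and for any size $n$ between $(1-\epsilon)n_0$ and $n_0$. Choose one of the at least $\eta n-1$ copying nodes on the loop of $w$. Attach to it a chain of at most $\epsilon n_0$ copying nodes that ends at the root. We call the result a \emph{shape}. The lengths, the size, the point of attachment and the length of the chain give at least $c_2n_0^{3\mu+2}$ shapes, with $c_2>0$.

A shape has $n'\le2n_0$ nodes and $n'+\mu$ links, and each of its nodes has a path to the root. We can identify its nodes other than the root with distinct nonfrozen nodes in
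$$(M-1)\cdots(M-n'+1)\ge M^{n'-1}e^{-n'^2/M}$$
ways, for large $N$. For each identification, the probability that all $n'$ nodes have exactly the prescribed ordered inputs is
$$\theta^\mu(1-\theta)^{n'-\mu}M^{-n'-\mu}.$$
These events are mutually exclusive, for different identifications and for different shapes. Indeed, by following the ordered inputs backwards from the root, we recover the nodes, the gates and forks, and all lengths.

Some of the one-input nodes will negate their input. Each of them is reached from a nearest upstream gate along a unique path of one-input nodes. We invert its state if this path, including the node itself, contains an odd number of negations. All one-input nodes then copy. At each gate, exactly one of the ten functions now reproduces the prescribed one. With probability $10^{-\mu}$, the subnetwork thus has the dynamics of $\mathcal H$ with the chain attached.

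Summing over all events, the probability that the nodes upstream of the root form one of our shapes, with the correct dynamics, is at least
\begin{equation}
c_2\,10^{-\mu}\,\frac{n_0^{3\mu+2}\,\theta^\mu}{M^{\mu+1}}\;e^{-4n_0^2/M}(1-\theta)^{2n_0}.
\label{eq:prob}
\end{equation}
Here $n_0$, $\theta$ and $M$ are of the orders $N^{1/3}$, $N^{-1/3}$ and $N^{2/3}$. The powers of $N$ in the fraction cancel, and the last two factors are bounded away from zero. Hence (\ref{eq:prob}) is at least a positive constant that does not depend on $N$.

\subsection{Number and length of the cycles}

Condition on one of these events. The nodes outside the shape are still independent and have their original distribution. No link enters the shape from outside. A relevant node outside the shape therefore reaches a loop that also lies outside, along a path outside. The count that led to (\ref{eq:mean}) applies to these nodes, and for $\delta\le1/2$ their expected number is at most $c_0(1)\sqrt{2\delta}\,N^{1/3}$. We choose $\delta$ so small that this is at most $\epsilon n_0/2$. With probability at least $1/2$, there are then at most $\epsilon n_0$ of them.

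In this case, the relevant part consists of $\mathcal H$ and at most $\Delta=2\epsilon n_0$ further nodes, including those of the chain. These nodes do not influence $\mathcal H$. Every cycle of the relevant part projects onto a cycle of $\mathcal H$, and every cycle of $\mathcal H$ arises in this way. Each state of $\mathcal H$ has at most $2^\Delta$ extensions. Thus each of $C$, $C\bar P$ and $P_{\max}$ lies between its value for $\mathcal H$ and $2^\Delta$ times that value.

By (\ref{eq:R1}), all four quantities in (\ref{eq:R2}) are then at most $4c\epsilon$. By (\ref{eq:window}) and (\ref{eq:prob}), the probability of this outcome is bounded away from zero. Since $\epsilon$ was arbitrary, Result 2 follows.

\section{Conclusions}
\label{sec:concl}

We have shown that a bounded number of canalyzing couplings can give a relevant component an almost maximal mean cycle length, for a nonvanishing fraction of all path lengths. The tendency of canalyzing couplings to keep cycles short, observed in \cite{KD} for one additional link, therefore does not persist in more complex components.

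For Kauffman networks, Result 2 identifies $N^{1/3}$ as the largest order that $\log\bar P$ and $\log P_{\max}$ attain with nonvanishing probability. It also shows that every subsequential limit distribution of $(\log_2C,\log_2\bar P,m)/N^{1/3}$ has as its support the entire cone $a,b\ge0$, $a+b\le c$. On this scale, counting states is the only restriction. In particular, neither $\log_2C/m$ nor $\log_2\bar P/m$ converges in probability to a constant. The $K=2$ model thus differs from the $K=1$ model even at the level of typical probabilities, and its cycle lengths cannot be obtained from the sizes of its components alone.

These statements have limitations. The number of gates is large, and the probabilities in Result 2 are very small constants. The result concerns the limit $N\to\infty$ and makes no prediction for sizes that can be simulated. The exponential growth of the mean cycle length for a loop with a single reversible link also remains unproved.

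Finally, $\bar P$ gives every cycle of a network the same weight, as in \cite{KD}. Our long cycles need a running clock, and a single missing pulse eventually stops it. We therefore make no claim about the cycle that is reached from a random initial state. Whether its length is also exponential in $N^{1/3}$ with nonvanishing probability is an open question.

\end{document}
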